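\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\Laz}{\mathbb{L}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\flag}{\mathcal{F}\ell\,}
\newcommand{\spec}{{\rm Spec\,}}
\newcommand{\wt}{\widetilde}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition} \newtheorem{remark}[theorem]{Remark}

\title{\textbf{The cobordism classes of resolutions of singularities\\ and the Thom-Porteous formula}}
\author{Claude}
\date{Autonomous unpublished manuscript}

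\begin{document}
\maketitle

\begin{abstract}
We determine the set of algebraic cobordism classes of all resolutions of singularities of a variety in characteristic zero. For smooth varieties and for Schubert varieties there are exactly two constraints: the image in connective $K$-theory is prescribed, and one cycle class of codimension two must be effective. As an application we show that, after twisting the bundles by a sufficiently ample line bundle, the Thom-Porteous formula of connective $K$-theory and the double $\beta$-polynomials compute classes of resolutions of degeneracy loci in algebraic cobordism itself.

\vspace*{1\baselineskip}
\noindent\textit{Key Words:} Algebraic cobordism, Resolution of singularities, Degeneracy loci.

\noindent\textit{Mathematics Subject Classification 2020:} Primary: 14C25, 14E15; Secondary: 14M15, 57R77.
\end{abstract}

\tableofcontents

\section{Introduction}

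In this paper we find out which elements of the algebraic cobordism of a variety are classes of resolutions of its singularities. The question arises whenever one tries to carry a formula for a singular locus from the Chow ring to the universal oriented cohomology theory $\Omega^*$ of Levine and Morel \cite{LM}. A singular variety $X$ has in general no fundamental class in $\Omega_*(X)$. One uses the class of a resolution instead, and the outcome depends on the resolution.

The best studied example is that of Schubert varieties and degeneracy loci. The classes of Bott-Samelson resolutions were computed by Calm\`es-Petrov-Zainoulline \cite{CPZ} and Hornbostel-Kiritchenko \cite{HK} for flag varieties, and by Hudson \cite{Hudson} for flag bundles. They vary with the reduced word, in accordance with the failure of the braid relations found by Bressler-Evens \cite{BE}. Hudson therefore passed to connective $K$-theory $CK_*$. There all these classes agree with the fundamental class of Dai-Levine \cite{DL}, they are given by the double $\beta$-polynomials of Fomin-Kirillov \cite{FK}, and one obtains a Thom-Porteous formula. Later work has produced determinantal versions of this formula \cite{HIMN}, cobordism formulas for other particular resolutions \cite{HM}, and substitutes for the Schubert classes for particular formal group laws \cite{LZ}. Here we consider all resolutions at once, for an arbitrary variety.

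Let $\Laz=\Omega_*(k)$ be the Lazard ring and let $\II\subset\Laz$ be the graded ideal of classes of Todd genus zero, so that $CK_*=\Omega_*/\II\,\Omega_*$. We set
$$\beta:=[\Proj^1]\quad,\quad \varepsilon:=[\Proj^1\times\Proj^1]-[\Proj^2]\ .$$
One has $\II_0=\II_1=0$ and $\II_2=\ZZ\varepsilon$. For a variety $Z$ we denote by $\wt Z$ a resolution of $Z$. We write $c_2:\Omega_d(X)\rightarrow CH_{d-2}(X)$ for the homomorphism $[g:W\rightarrow X]\mapsto g_*c_2(T_W)$. Finally, a resolution of $X$ is \textit{minimal in codimension two} if it induces the minimal resolution of $\spec\OO_{X,x}$ for every point $x$ of codimension two. Such resolutions always exist. Our main result is the following

\begin{theorem}\label{thm main}
Let $X$ be a variety of dimension $d$ and let $f:Y\rightarrow X$ be a resolution which is minimal in codimension two.

1) The classes in $\Omega_d(X)$ of the resolutions of $X$ are exactly the finite sums
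$$[Y]+\sum_i a_i\cdot f_*[\wt Z_i]\ ,$$
where $Z_i\subset Y$ is a subvariety of codimension $n_i\geq2$, one has $a_i=\varepsilon$ if $n_i=2$, and $a_i$ is an arbitrary element of $\II_{n_i}$ if $n_i\geq 3$. Each of them is attained by a sequence of blow-ups of $Y$ along smooth centres.

2) Assume that $f_*:CH_*(Y)\rightarrow CH_*(X)$ is surjective. Then $\alpha\in\Omega_d(X)$ is the class of a resolution if and only if $\alpha$ and $[Y]$ agree in $CK_d(X)$ and $c_2(\alpha-[Y])$ is the push-forward of the class of an effective cycle on $Y$.
\end{theorem}

The theorem applies in particular to $X=Y$ smooth, where it describes the classes of all projective birational morphisms. Apart from effectivity in codimension two these satisfy no inequality at all. For instance, let $n\geq3$, let $z\in CH^n(X)$ be any class, effective or not, and let $a\in\II_n$. Then there is a birational morphism $g:X'\rightarrow X$ with $g_*P(T_{X'})=P(T_X)+P(a)\,z$ for every polynomial $P$ of degree $n$ in the Chern classes, $P(a)$ being the corresponding Chern number.

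If the resolution is fixed outside a subset of codimension three, the effectivity condition disappears too. This holds for morphisms which need not be birational.

\begin{theorem}\label{thm coset}
Let $f:Y\rightarrow X$ be a projective morphism from a smooth variety of dimension $d$ and let $S\subseteq X$ be closed of dimension at most $d-3$. Denote by $H\subseteq\Omega_*(X)$ the image of $\Omega_*(f^{-1}S)$. Consider the smooth varieties $Y'$, projective over $X$, with a birational map $Y'\dashrightarrow Y$ over $X$ which is an isomorphism over $X\setminus S$. Their classes form the full coset
$$[Y]+(\II\cdot H)_d\ \subseteq\ \Omega_d(X)\ ,$$
and each class is attained by a sequence of blow-ups of $Y$ along smooth centres lying over $S$.
\end{theorem}

For Schubert varieties the answer can be read off from the coefficients in a Bott-Samelson basis.

\begin{corollary}\label{cor Schubert}
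Let $X_w\subseteq G/B$ be a Schubert variety of a split reductive group, of dimension $l(w)$. For each $v\leq w$ let $\mathcal R_v\in\Omega_*(X_w)$ be the class of a Bott-Samelson resolution of $X_v$. Let $\sum m_v\mathcal R_v$ be the class of a resolution which is minimal in codimension two. Then $\sum a_v\mathcal R_v$, with $a_v\in\Laz_{l(w)-l(v)}$, is the class of a resolution of $X_w$ if and only if
$$i)\ a_w=1\ ;\quad ii)\ a_v\in\II\ \text{ for } v<w\ ;\quad iii)\ a_v-m_v\in\ZZ_{\geq0}\cdot\varepsilon\ \text{ for } l(v)=l(w)-2\ .$$
\end{corollary}

This abundance of resolutions can be used to choose the formula first and the resolution afterwards. Let $V$ be a vector bundle of rank $n$ on a smooth variety $X$, with a full flag of subbundles $V_\bullet$ and a full flag of quotient bundles $Q_\bullet$. The second flag is a section of $\flag V\rightarrow X$. For $\omega\in S_n$ the degeneracy locus $D_\omega$ is the preimage of the Schubert variety of codimension $l(\omega)$, with the conventions of \cite{Hudson}. Similarly, a morphism $h:E\rightarrow F$ of bundles of rank $e$ and $f$ defines the loci $D_r(h)$ where it has rank at most $r$. We speak of \textit{general position} if the section is transverse to the Schubert cells, respectively if $h$ is transverse to the strata of constant rank in ${\rm Hom}(E,F)$.

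Set $x\ominus y:=(x-y)/(1-\beta y)$, denote by $\mathfrak H_\omega$ the double $\beta$-polynomials, and consider the power series over $\ZZ[\beta]$
$$\mathfrak G_\omega(\mathbf x,\mathbf y):=\mathfrak H^{(-\beta)}_\omega(\mathbf x,0\ominus\mathbf y)\quad,\quad
\mathfrak D_{e,f,r}(\mathbf x,\mathbf y):=\sum_{\substack{J\subseteq\{1,\ldots,e\}\\ |J|=e-r}}\frac{\prod_{i\leq f,\ j\in J}(x_i\ominus y_j)}{\prod_{l\notin J,\ j\in J}(y_l\ominus y_j)}\ .$$
In the first we substitute $x_i=c_1({\rm Ker}(Q_i\rightarrow Q_{i-1}))$ and $y_j=c_1(V_j/V_{j-1})$, in the second the Chern roots $x_i$ of $F$ and $y_j$ of $E$. In connective $K$-theory the results are the fundamental classes of $D_\omega$ and $D_r(h)$. Since $\ZZ[\beta]\subset\Laz$, the same substitutions define elements $\mathfrak G_\omega(V)$ and $\mathfrak D_r(E,F)$ of $\Omega^*(X)$.

\begin{theorem}[Thom-Porteous formula]\label{thm Thom}
Assume general position and let $M$ be a very ample line bundle on $X$. For every sufficiently large integer $t$ there are resolutions $\wt D_\omega$ and $\wt D_r(h)$ such that in $\Omega^*(X)$, and hence in every oriented cohomology theory, one has
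$$[\wt D_\omega\rightarrow X]=\mathfrak G_\omega(V\otimes M^t)\quad,\quad[\wt D_r(h)\rightarrow X]=\mathfrak D_r(E\otimes M^t,F\otimes M^t)\ .$$
\end{theorem}

The twist does not change the loci, and it cannot be omitted (remark \ref{rem twist}). The resolutions depend on all the data, including $t$.

Let us say what was known before. Levine and Morel proved that $CK^*$ is the universal birationally invariant theory and that differences of birational varieties generate $\II$ \cite[Chapter 4]{LM}; see also \cite{KS} for Chern numbers. Such results concern the group generated by differences, and they account for the necessity of the condition in $CK_*$. Our contribution is the converse, in which a prescribed class must be attained by one birational morphism. Realisation questions for cobordism classes go back to Milnor and Hirzebruch \cite{Hirzebruch}. A different one, in which sums and differences of embedded smooth subvarieties are allowed, is the subject of \cite{KV} for Chow groups and of \cite{Huang} for cobordism. Two of our tools have precedents: toric generators of $\Laz$ were constructed by Wilfong \cite{Wilfong}, L\"u-Panov \cite{LuPanov} and Solomadin-Ustinovskiy \cite{SU}, and blow-ups inside exceptional divisors were used by Paulsen-Schreieder \cite{PS} to prescribe Hodge numbers modulo an integer.

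The heart of the proof is a local statement: for $n\geq3$, blow-ups of $\Aff^n$ centred over the origin produce every element of $\II_n$. The difficulty is that blow-ups cannot be subtracted, so one has to exclude every linear inequality among the Chern numbers which they contribute. We do this by fibring toric constructions over curves. An inequality then becomes linear in the genus and in the normal degrees of the curve, and these can be moved in enough directions to turn it into an equality.

The paper is organised as follows. Section 2 collects the properties of algebraic cobordism that we need. Section 3 proves the local statement. In section 4 we globalise it and derive the results above. The appendix contains a computation of Chern numbers.

\paragraph*{Notations and conventions:}
We work over a field $k$ of characteristic 0. All schemes are quasi-projective, varieties are integral and subvarieties are closed. A resolution is a projective birational morphism with smooth source. The zero cycle counts as effective. $\Proj(N)$ is the bundle of lines in $N$. We omit push-forwards along closed embeddings from the notation.

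\section{Algebraic cobordism and birational morphisms}

In this section we recall some results from \cite{LM} and derive the necessary conditions on the class of a birational morphism.

\paragraph*{Algebraic cobordism:}
The ring $\Omega_*(k)$ is the Lazard ring $\Laz$, and its elements are determined by their Chern numbers. Let $s_n$ be the Chern number given by the $n$-th power sum of the Chern roots. By Milnor's criterion \cite{Stong}, elements $x_n\in\Laz_n$, $n\geq1$, are polynomial generators of $\Laz_\QQ$ if $s_n(x_n)\neq0$, and of $\Laz$ if
\begin{align}\label{eq Milnor}
s_n(x_n)=\pm\gcd\left\{\tbinom{n+1}{m}\ :\ 1\leq m\leq n\right\}\ .
\end{align}
The universal formal group law, whose inverse we denote by $\chi$, begins with
\begin{align}\label{eq law}
F(u,v)=u+v-\beta uv+\varepsilon(u^2v+uv^2)+\ldots\ .
\end{align}

We will use the generalised degree formula \cite[Theorem 4.4.7]{LM}: for any choice of resolutions, the classes $[\wt Z]$ of the subvarieties $Z\subseteq X$ generate $\Omega_*(X)$ over $\Laz$. If $X$ is a variety, the coefficient of $[\wt X]$ in such an expression is determined by the restriction of the class to any nonempty open subset. We will also use the isomorphism $\Omega_*/\Laz_{>0}\Omega_*\simeq CH_*$ \cite[Theorem 4.5.1]{LM}. Together with the graded Nakayama lemma it shows that a projective morphism which is surjective on $CH_*$ is surjective on $\Omega_*$, and similarly with rational coefficients.

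If $E$ has Chern roots $y_1,\ldots,y_e$, the push-forward along the Grassmann bundle $\pi$ of subbundles of rank $q$ is given by
\begin{align}\label{eq Gysin}
\pi_*(P)=\sum_{|J|=q}\frac{P_J}{\prod_{l\notin J,\ j\in J}F(y_l,\chi(y_j))}\ .
\end{align}
Here $P_J$ is obtained by substituting $(y_j)_{j\in J}$ and $(y_l)_{l\notin J}$ for the roots of the universal subbundle and quotient. For $q=1$ this is the formula of Quillen and Vishik \cite[Theorem 5.30]{Vishik}. The general case follows by iteration, since the push-forward from the full flag bundle to the Grassmann bundle is surjective.

\paragraph*{Connective $K$-theory:}
The law $u+v-\beta uv$ is classified by the homomorphism $\Laz\rightarrow\ZZ[\beta]$ which sends $[W]$ to its Todd genus times $\beta^{\dim W}$. Its kernel is $\II$, and modulo $\II$ the series $F(x,\chi(y))$ becomes $x\ominus y$. Since $\II$ is an ideal, the degree formula shows that $(\II\,\Omega_*(X))_d$ consists of the finite sums
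\begin{align}\label{eq sums}
\sum_Z a_Z[\wt Z]\quad\text{with}\quad a_Z\in\II_{d-\dim Z}\ .
\end{align}
By (\ref{eq Gysin}) and Lagrange interpolation, the class in $CK^*$ of the projectivisation of a bundle of rank $c+1$ is $\sum_j(1-\beta y_j)^c/\prod_{l\neq j}(y_l-y_j)=\beta^c$.

\paragraph*{The second Chern class:}
The map $c_2:\Omega_d(X)\rightarrow CH_{d-2}(X)$ is well defined, being a combination of Landweber-Novikov operations with values in Chow groups \cite[\S7.4]{LM}. It commutes with projective push-forwards and with restriction to open subsets. The Euler number of $\varepsilon$ is 1, and a class of codimension two has zero push-forward along a projection with fibres of dimension at least three. Hence
\begin{align}\label{eq c2}
c_2(\varepsilon\cdot z)=z\ \text{ in }CH_{d-2}(X)\quad,\quad c_2(a\cdot z)=0\ \text{ for }a\in\Laz_n,\ n\geq3\ .
\end{align}

\paragraph*{Blow-ups:}
For a vector bundle $N$ of rank $c\geq1$ on a smooth scheme $Z$ we set
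$$b_Z(N):=[\Proj_{\Proj(N)}(\OO(-1)\oplus\OO)\rightarrow Z]-[\Proj(N\oplus\OO)\rightarrow Z]\ .$$
Both terms map to $\beta^c$ in $CK^*(Z)$, so $b_Z(N)\in\II\,\Omega_*(Z)$. Suppose that $Z$ is closed in a smooth variety $Y$, with normal bundle $N$. The double point relation \cite{LP}, applied to the deformation to the normal cone, gives
\begin{align}\label{eq blow-up}
[Bl_ZY\rightarrow Y]=[Y]+b_Z(N)\ .
\end{align}

When $Z$ is projective we denote by $b(Z,N)\in\II$ the push-forward of $b_Z(N)$ to the point. Its Chern numbers are universal linear combinations of those of the pair $(Z,N)$. In particular $b(Z,N)$ only depends on the class of $N$ in $K^0(Z)$. One has $b(Z\times W,N)=b(Z,N)\cdot[W]$ and $b(pt,\OO^2)=\varepsilon$.

\begin{lemma}\label{lem birational}
Let $g:Y'\rightarrow Y$ be a projective birational morphism of smooth varieties and let $T\subseteq Y$ be closed.

1) Every subvariety of $Y$ is the birational image of a subvariety of $Y'$. In particular the map $\Omega_*(g^{-1}T)\rightarrow\Omega_*(T)$ is surjective.

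2) If $g$ is an isomorphism over $Y\setminus T$, then $[Y']-[Y]$ lies in the image of $\II\,\Omega_*(T)$.

3) The class $c_2([Y']-[Y])$ is effective.
\end{lemma}

\begin{proof}
A regular local ring is dominated by a valuation ring of its fraction field with the same residue field, so (1) follows from the valuative criterion. By weak factorization \cite{AKMW,AT}, $Y'$ and $Y$ are connected by blow-ups and blow-downs along smooth centres lying over $T$, through smooth varieties projective over $Y$. Thus (2) follows from (\ref{eq blow-up}).

For (3) we may remove from $Y$ a closed subset of codimension at least three. A proper birational morphism of regular two-dimensional schemes is a composition of blow-ups of closed points. We may therefore assume that $g$ is a composition of blow-ups along smooth centres of codimension two. By (\ref{eq sums}), (\ref{eq c2}) and (\ref{eq blow-up}), each of them contributes the push-forward of its centre.
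\end{proof}

\section{The local case: blow-ups of $\Aff^n$ over the origin}

We now determine the classes which can be produced by blowing up over a single point. We first show that they generate $\II_n$ as a group, and then that they satisfy no linear inequality.

\subsection{Clusters}

\begin{definition}
A cluster of dimension $n\geq2$ is a sequence of blow-ups $B_l\rightarrow\ldots\rightarrow B_0=\Aff^n$ along smooth centres $C_i\subset B_i$ lying over the origin. Its class is $\sum_i b(C_i,N_{C_i/B_i})\in\II_n$, and $\Gamma_n$ denotes the set of all such classes. The cluster is toric if all centres are invariant under $\mathbb G_m^n$. A pair $(Z,N)$ occurs in the cluster if $Z$ is isomorphic to a smooth subvariety of $B_l$ lying over the origin, with normal bundle $N$.
\end{definition}

\begin{theorem}\label{thm local}
For every $n\geq3$ one has $\Gamma_n=\II_n$.
\end{theorem}

The next lemma allows us to perform a cluster transversally to any subvariety.

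\begin{lemma}\label{lem transport}
Let $Z$ be a subvariety of codimension $n$ of a smooth variety $Y$, and fix a cluster of dimension $n$ and class $a$. There are an open subset $U\subseteq Y$ meeting $Z$, a smooth morphism $p:U\rightarrow\Aff^n$ with $p^{-1}(0)=Z\cap U$, and a sequence of blow-ups $Y'\rightarrow Y$ along smooth centres lying over $Z$ which restricts over $U$ to the pull-back of the cluster. Moreover
$$[Y']=[Y]+a[\wt Z]+\sum_{W\subsetneq Z}a_W[\wt W]\quad\text{with}\quad a_W\in\II\ .$$
\end{lemma}

\begin{proof}
Take for $p$ a system of $n$ equations of $Z$ near its generic point. The centres of the pull-back of the cluster are the products $C_i\times(Z\cap U)$, with normal bundles pulled back from $C_i$. We extend these blow-ups one at a time. Embedded resolution makes the closure of the next centre smooth, by blow-ups along smooth centres lying over $Z\setminus U$. We then blow up its strict transform.

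By (\ref{eq blow-up}) the difference $[Y']-[Y]$ comes from an element of $\II\,\Omega_*(Z)$ whose restriction to $Z\cap U$ is $a\,[Z\cap U]$. Writing this element in the form (\ref{eq sums}) gives the formula.
\end{proof}

Every cluster has a rational point over the origin, by lemma \ref{lem birational}. Performing a second cluster at this point shows that $\Gamma_n$ is closed under addition. It also contains 0.

\subsection{The group generated by $\Gamma_n$}

By a \textit{tower} we mean a variety obtained from a point by repeatedly taking the projectivisation of a direct sum of line bundles. Products of towers are towers, and their Picard groups are free of finite rank. We call a subset of a lattice \textit{large} if it contains a translate of a submonoid which generates the lattice as a group.

\begin{remark}\label{rem large}
Let $\phi$ be a polynomial map from a lattice to a real vector space. If $\phi$ sends a large subset into a subgroup $G$, then all its values lie in $G$. Indeed, given $x$ one can find $p$ such that $x+jp$ belongs to the subset for every $j\geq1$. A sufficiently high finite difference of $j\mapsto\phi(x+jp)$ vanishes, and this expresses $\phi(x)$ as an integral combination of the values $\phi(x+jp)$, $j\geq1$.
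\end{remark}

\begin{lemma}\label{lem towers}
Let $Z$ be a tower and let $c\geq1$ be such that $n:=\dim Z+c\geq2$. The set of $(N_1,\ldots,N_c)\in{\rm Pic}(Z)^c$ for which $(Z,\bigoplus N_i)$ occurs as an invariant subvariety of a toric cluster of dimension $n$ is large.
\end{lemma}

\begin{proof}
We first observe that arbitrary invariant centres may be allowed. By $n$ successive blow-ups of fixed points of $\Aff^n$ we obtain a fixed point such that all the invariant divisors through it are exceptional. Its toric chart is again an affine space. Any sequence of blow-ups of this chart along proper invariant subvarieties extends to a toric cluster, by taking the closures of the centres.

Suppose now that $Z$ is an invariant subvariety of a toric blow-up of $\Aff^n$. Then $Z=D_1\cap\ldots\cap D_c$ for invariant divisors $D_i$, and its normal bundle is the sum of the $N_i=\OO(D_i)|_Z$. An invariant prime divisor of $Z$ has the form $\Delta=Z\cap D_0$. Blowing up $D_0\cap D_i$ and taking strict transforms leaves $Z$ and the $N_j$ with $j\neq i$ unchanged, and replaces $N_i$ with $N_i(-\Delta)$. The divisors $\Delta$ generate ${\rm Pic}(Z)$. Hence the set of tuples arising in this way is large as soon as it is nonempty.

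We prove that it is nonempty by induction on the height of the tower, for all $c$. The case of a point is clear. Let $Z=\Proj(A_1\oplus\ldots\oplus A_q)$ over a tower $Z'$, with $q\geq2$. The set of tuples for $Z'$ in codimension $c+q-1$ is nonempty and stable under the twists above. It therefore contains a tuple with $N_i=A_i\otimes B$ for $i\leq q$, where $B$ is a suitable line bundle. The exceptional divisor of the blow-up of $Z'$ then contains $\Proj(N_1\oplus\ldots\oplus N_q)\simeq Z$ as an invariant subvariety.
\end{proof}

\begin{proposition}\label{prop group}
For every $n\geq2$ the set $\Gamma_n$ generates the group $\II_n$.
\end{proposition}

\begin{proof}
If $(Z,N)$ occurs in a cluster, then blowing up $Z$ shows that $b(Z,N)$ is a difference of two elements of $\Gamma_n$. The map $(N_i)\mapsto b(Z,\bigoplus N_i)$ is polynomial. Thus, by lemma \ref{lem towers} and remark \ref{rem large}, the group generated by $\Gamma_n$ contains $\mathbb J_n$, where $\mathbb J\subseteq\II$ is the span of the classes $b(Z,N)$ with $Z$ a tower and $N$ a sum of line bundles.

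The span of the towers is a subring of $\Laz$ which contains $\beta$, and $\mathbb J$ is an ideal of this subring. By lemma \ref{lem gcd}, for each $n\geq2$ there is $x_n\in\mathbb J_n$ satisfying (\ref{eq Milnor}). Hence $\Laz=\ZZ[\beta,x_2,x_3,\ldots]$ is spanned by towers, and $\mathbb J$ contains the ideal $(x_2,x_3,\ldots)=\II$.
\end{proof}

\subsection{The absence of inequalities}

In this subsection $n\geq3$, and $\lambda:\II_n\rightarrow\RR$ is a homomorphism which is nonnegative on $\Gamma_n$. Our aim is to show that $\lambda=0$. Note that the numbers $\lambda(b(Z,N))$ are bounded from below as $(Z,N)$ ranges over the pairs occurring in a fixed cluster. The bound depends on the cluster. This dependence can be removed by giving up one dimension.

\begin{lemma}\label{lem free}
If $(Z,N)$ occurs in a cluster of dimension $n-1$, then $\lambda(b(Z,N\oplus\OO))\geq0$.
\end{lemma}

\begin{proof}
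Apply lemma \ref{lem transport} to a line $\Lambda$ in the exceptional divisor of $Bl_0\Aff^n$ and to the given cluster. The result is a cluster of dimension $n$, of class $a$ say, which contains $Z\times(\Lambda\cap U)$. The fibres $Z\times\{q\}$ over the infinitely many rational points $q$ are pairwise disjoint, and their normal bundles have the same class in $K^0$ as $N\oplus\OO$. Blowing up $t$ of them we find $a+t\cdot b(Z,N\oplus\OO)\in\Gamma_n$ for every $t\geq0$.
\end{proof}

\begin{proposition}\label{prop curves}
Let $n\geq4$, let $W$ be a tower of dimension $n-3$ and let $A$ be a line bundle on $\Proj^1\times W$. Then $\lambda(b(\Proj^1\times W,A\oplus\OO))=0$.
\end{proposition}

\begin{proof}
Set $c:=n-2$ and write $A=\OO(s)\boxtimes N$. By lemma \ref{lem towers} and remark \ref{rem large} we may assume that $W$ is an invariant divisor, with normal bundle $N$, in a toric cluster of dimension $c$. The torus $\mathbb G_m^c$ then acts on the pair $(W,N)$.

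Let $C$ be a smooth projective curve with line bundles $L_1,\ldots,L_c$. Twisting by the corresponding torsor gives a fibre bundle $W_L\rightarrow C$ with a line bundle $N_L$. We compute the Chern numbers of $(W_L,N_L)$ by first integrating along the fibres. The result is a multiple of $c_1(T_C)$ plus an equivariant integral of degree one, that is, a linear form in the $c_1(L_i)$. Hence there are real constants $u,w_1,\ldots,w_c$, independent of $C$ and of the $L_i$, such that
\begin{align}\label{eq linear}
\lambda(b(W_L,N_L\oplus\OO))=u\deg T_C+\sum_{i=1}^c w_i\deg L_i\ .
\end{align}
There is a one-parameter subgroup which fixes $W$ pointwise and acts on $N$ with weight one. The torsor on $\Proj^1$ induced from $\OO(s)$ through this subgroup gives the pair $(\Proj^1\times W,A)$. It is therefore enough to prove that all the constants vanish.

Suppose that $C$ lies over the origin in a cluster of dimension $c+1=n-1$, and that near $C$ it is the transverse intersection of smooth divisors $D_1,\ldots,D_c$. Set $L_i:=\OO(D_i)|_C$. Local equations of the $D_i$ define smooth maps to $\Aff^c$, which differ on overlaps by the action of the torus. The pull-backs of our toric cluster therefore glue to a sequence of blow-ups whose centres are smooth fibre bundles over $C$. We obtain a cluster of dimension $n-1$ in which $(W_L,N_L)$ occurs. By lemma \ref{lem free}, the quantity (\ref{eq linear}) is nonnegative.

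We apply this to a smooth plane curve of degree $q$ in the exceptional divisor $\Proj^c$ of $Bl_0\Aff^{c+1}$, given by $g(z_0,z_1,z_2)=z_3=\ldots=z_c=0$. As divisors we take, in any order, the exceptional divisor and the strict transforms of $\{g=0\}$ and of the $c-2$ hyperplanes. Then
$$\deg T_C=q(3-q)\quad,\quad(\deg L_i)_i\ \text{ is any permutation of }\ (-q,q^2,q,\ldots,q)\ .$$
Letting $q\rightarrow\infty$ gives $w_i\geq u$ for every $i$. Taking $q=1$ gives $2u+\sum_jw_j-2w_i\geq0$ for every $i$. Finally, take $q=1$ and first blow up $t$ rational points of $C$. This lowers each $\deg L_i$ by $t$, and letting $t\rightarrow\infty$ gives $\sum_jw_j\leq0$. Altogether
$$0\ \geq\ \sum_jw_j\ \geq\ 2(w_i-u)\ \geq\ 0\ .$$
So all the $w_i$ are equal to $u$ and have sum zero. Hence they vanish, and so does $u$.
\end{proof}

\begin{proposition}\label{prop inequality}
One has $\lambda=0$.
\end{proposition}

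\begin{proof}
Assume first that $n\geq4$. For $j\geq3$ set $\gamma_j:=b(\Proj^1\times\Proj^{j-3},\OO(1,1)\oplus\OO)\in\II_j$. By lemma \ref{lem s} one has $s_j(\gamma_j)=-(j-2)(j+(-1)^j)\neq0$, and therefore
$$\Laz_\QQ=\QQ[\beta,\varepsilon,\gamma_3,\gamma_4,\ldots]\quad,\quad\II_\QQ=(\varepsilon,\gamma_3,\gamma_4,\ldots)\ .$$
Products of projective spaces span $\Laz_\QQ$. Thus proposition \ref{prop curves} shows that $\lambda$ vanishes on the degree $n$ part of the ideal $(\beta\varepsilon,\gamma_3,\gamma_4,\ldots)$; for the multiples of $\beta\varepsilon$ take $A$ trivial. If $n$ is odd this is all of $\II_{n}\otimes\QQ$. If $n$ is even it is a hyperplane, with complement spanned by $\varepsilon^{n/2}$.

In the even case consider the signature $\sigma$, that is, the $L$-genus. It is multiplicative in projective bundles, so $\sigma(b(Z,N))=-\sigma(Z)$ when $N$ has even rank. It follows that $\sigma$ vanishes on the hyperplane and not on $\varepsilon^{n/2}$. Hence $\lambda=\rho\,\sigma$ for some $\rho\in\RR$. The blow-up of the origin gives $\rho\leq0$. On the other hand, the exceptional divisor of $Bl_0\Aff^n$ contains smooth surfaces $Z\subset\Proj^3$ of every degree $q$. They have even codimension and signature $q(4-q^2)/3$. Since $\lambda(b(Z,N))$ is bounded from below, $\rho\geq0$.

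Now let $n=3$. The Chern numbers $c_3$ and $s_3$ are coordinates on $\II_3\otimes\QQ$, so $\lambda=u\,c_3+w\,s_3$. By lemma \ref{lem s}, the value of $(c_3,s_3)$ on $b(Z,N)$ is $(2,-2)$ for a point and $(\deg T_Z,-2\deg N)$ for a curve. The pairs $(\Proj^1,\OO(-t))$ occur in dimension two for all $t\geq1$, so lemma \ref{lem free} gives $w\geq0$. The blow-up of the origin gives $u\geq w$. Smooth curves of degree $q$ in the exceptional plane of $Bl_0\Aff^3$ give the values $(3q-q^2,2q-2q^2)$, so $u+2w\leq0$. Hence $u=w=0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm local}]
By proposition \ref{prop inequality} the monoid $\Gamma_n$ lies in no closed half-space of $\II_n\otimes\RR$ bounded by a linear hyperplane. The convex cone which it generates is therefore the whole space. Given $a\in\Gamma_n$, the element $-a$ is then a combination of elements of $\Gamma_n$ with nonnegative real coefficients, and so also with nonnegative rational ones. Thus $-ma\in\Gamma_n$ for some integer $m\geq1$, and $-a=(m-1)a+(-ma)\in\Gamma_n$. So $\Gamma_n$ is a group, and proposition \ref{prop group} identifies it with $\II_n$.
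\end{proof}

\section{Extension to arbitrary varieties}

We first combine theorem \ref{thm local} with the degree formula to describe the classes of resolutions. We then turn to degeneracy loci.

\subsection{Push-forward classes of resolutions}

Let $Y$ be a smooth variety of dimension $d$ and let $T\subseteq Y$ be closed. An \textit{admissible sum} on $T$ is a finite sum $\sum_ia_i[\wt Z_i]\in\Omega_d(Y)$ in which $Z_i\subseteq T$ has codimension $n_i\geq2$ in $Y$, with $a_i=\varepsilon$ if $n_i=2$ and $a_i\in\II_{n_i}$ otherwise. Repetitions are allowed.

\begin{proposition}\label{prop realisation}
For every admissible sum $\eta$ on $T$ there is a sequence of blow-ups $Y'\rightarrow Y$ along smooth centres lying over $T$ such that $[Y']=[Y]+\eta$ in $\Omega_d(Y)$.
\end{proposition}

\begin{proof}
Let $\nu_j$ be the number of terms of codimension $j$. We argue by lexicographic induction on $(\nu_2,\ldots,\nu_d)$, for all $Y$ and $T$. There is nothing to prove for the empty sum. Otherwise let $a_1[\wt Z_1],\ldots,a_m[\wt Z_m]$ be the terms of the smallest codimension $n$.

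The element $a_1$ is the class of a cluster: by theorem \ref{thm local} if $n\geq3$, and of the blow-up of the origin if $n=2$. Let $g:Y_1\rightarrow Y$ be given by lemma \ref{lem transport} for $Z_1$ and this cluster. For $2\leq i\leq m$ use lemma \ref{lem birational} to choose $Z_i'\subset Y_1$ mapping birationally onto $Z_i$. Then $[\wt Z_i]-g_*[\wt Z_i']\in\Laz_{>0}\Omega_*(Z_i)$, because the two classes agree in $CH_*(Z_i)$. It follows that
$$[Y]+\eta-g_*\Big([Y_1]+\sum_{i=2}^ma_i[\wt Z_i']\Big)$$
lies in the image of $\sum_{j>n}\II_j\,\Omega_{d-j}(T)$. By lemma \ref{lem birational} it lifts to $\sum_{j>n}\II_j\,\Omega_{d-j}(g^{-1}T)$. By the degree formula this lift is an admissible sum whose terms have codimension greater than $n$.

Thus $[Y]+\eta=g_*([Y_1]+\eta_1)$, where $\eta_1$ is an admissible sum on $g^{-1}T$ with $m-1$ terms of codimension $n$ and none of smaller codimension. The inductive hypothesis applies to $\eta_1$.
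\end{proof}

\begin{proof}[Proof of theorem \ref{thm coset}]
Given $Y'$, resolve the closure of the graph to obtain a smooth variety $W$ with projective birational morphisms to $Y$ and $Y'$, both isomorphisms over $X\setminus S$. By lemma \ref{lem birational}(1), the subgroup $H$ is the same for $Y$, $W$ and $Y'$. By lemma \ref{lem birational}(2), both $[W]-[Y]$ and $[W]-[Y']$ lie in $\II\cdot H$. So $[Y']$ belongs to the coset.

Conversely, set $T:=f^{-1}S$. In view of proposition \ref{prop realisation} we must write every element of $(\II\cdot H)_d$ as the push-forward of an admissible sum on $T$. By (\ref{eq sums}) it suffices to treat $-\varepsilon f_*[\wt Z]$, where $Z\subseteq T$ has dimension $d-2$. As $\dim f(Z)\leq d-3$, the class $f_*[\wt Z]$ lies in $\Laz_{>0}\Omega_*(f(Z))$. The morphism $Z\rightarrow f(Z)$ is surjective on rational Chow groups, hence on $\Omega_*\otimes\QQ$. So there are $m\geq1$ and $\zeta\in\Laz_{>0}\Omega_*(Z)$ with $mf_*[\wt Z]=f_*\zeta$. Then
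$$-\varepsilon f_*[\wt Z]=f_*\big((m-1)\,\varepsilon[\wt Z]-\varepsilon\zeta\big)\ ,$$
and the expression in parentheses is an admissible sum.
\end{proof}

\begin{remark}
To construct a resolution which is minimal in codimension two we may assume that $X$ is normal. It then has finitely many singular points $x$ of codimension two. At each of them the minimal resolution \cite[\S27]{Lipman} is the blow-up of an ideal primary to the maximal ideal of $\OO_{X,x}$. Extend these ideals to an ideal sheaf cosupported on the closures of the points, and blow it up. Then resolve the remaining singularities without changing the smooth locus.
\end{remark}

\begin{proof}[Proof of theorem \ref{thm main}]
The sums in (1) are attained by proposition \ref{prop realisation}. Conversely let $Y'$ be any resolution. By minimality the map $Y'\dashrightarrow Y$ is defined over every point of $X$ of codimension at most two. So the image $S\subset X$ of its indeterminacy locus has dimension at most $d-3$. Resolve the indeterminacy by a morphism $W\rightarrow Y'$ which is an isomorphism over $X\setminus S$. Theorem \ref{thm coset}, applied to $W$, shows that $[Y']$ is also the class of an iterated blow-up of $W$. We may therefore assume that $Y'$ dominates $Y$.

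By lemma \ref{lem birational} and (\ref{eq c2}), in $\Omega_d(Y)$ we then have
$$[Y']-[Y]\ \in\ \varepsilon z+\sum_{j\geq3}\II_j\,\Omega_{d-j}(Y)\ ,$$
where the image of $z$ in $CH_{d-2}(Y)$ is the class of an effective cycle $\sum Z_i$. The difference $z-\sum[\wt Z_i]$ lies in $\Laz_{>0}\Omega_*(Y)$, so its product with $\varepsilon$ can be absorbed in the second summand. Hence $[Y']-[Y]$ is an admissible sum. This proves (1).

The conditions in (2) are necessary by (1) and (\ref{eq c2}). If they hold, the same argument on $X$ shows that $\alpha-[Y]-\sum\varepsilon f_*[\wt Z_i]$ lies in $\sum_{j\geq3}\II_j\,\Omega_{d-j}(X)$, for suitable $Z_i\subset Y$ of codimension two. Since $f_*$ is surjective on $\Omega_*$, the class $\alpha$ has the form described in (1).
\end{proof}

\begin{proof}[Proof of corollary \ref{cor Schubert}]
The $\mathcal R_v$ form an $\Laz$-basis of $\Omega_*(X_w)$: they lift generators of the Chow group, and they are independent in $\Omega_*(G/B)$ \cite{CPZ,HK}. Every $X_v$ is the birational image of a subvariety of the Bott-Samelson resolution of $X_w$, given by a reduced subword. By lemma \ref{lem birational}(1) the same holds for any resolution $Y$. Moreover, effective cycles on $X_w$ are rationally equivalent to nonnegative combinations of the $X_v$ \cite{FMSS}. So theorem \ref{thm main}(2) applies, and the push-forwards of effective classes are exactly these combinations.

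By lemma \ref{lem birational}(2) the classes $[Y]$ and $\mathcal R_w$ agree in $CK_*(X_w)$. The condition in connective $K$-theory therefore amounts to (i) and (ii). By (\ref{eq c2}), the condition on $c_2$ then amounts to (iii).
\end{proof}

\subsection{Thom-Porteous formula for $\Omega^*$}

Both $F(x,\chi(y))$ and $x\ominus y$ are unit multiples of $x-y$, and they agree modulo $\II$. We can thus define a unit $U\in\Laz[[x,y]]$ by
\begin{align}\label{eq U}
F(x,\chi(y))=U(x,y)\cdot(x\ominus y)\ ,\quad\text{and one has}\quad U(x,y)\equiv1-\varepsilon xy\mod\II_{\geq3}\ .
\end{align}
To check the quadratic term it is enough to work modulo $\beta$, where up to order three (\ref{eq law}) gives $\chi(y)=-y$ and $F(x,-y)=(x-y)(1-\varepsilon xy)$.

\begin{lemma}\label{lem twist}
Let $g:Y\rightarrow X$ be a projective morphism of smooth varieties which is birational onto its image, and let $M$ be very ample on $X$. Let $c\geq1$, $u\in CH^1(Y)$, $v\in CH^2(Y)$ and $m:=c_1(g^*M)$. Then $c\,t^2m^2+t\,mu+v$ is effective for all large $t$.
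\end{lemma}

\begin{proof}
For a prime divisor $D\subset Y$, some section of a power of $M$ vanishes on $g(D)$ but not on $g(Y)$. Hence $t_0m+u$ is effective for some $t_0$, and the same is true for any divisor class.

Given a subvariety $Z$ of codimension two, choose a very ample class $\xi$ on $Y$ such that $\xi^2-[Z]$ is effective, and $s>0$ such that $sm-\xi$ is effective. Then $s^2m^2-\xi^2=(sm+\xi)(sm-\xi)$ is effective, because the first factor is base point free. It follows that $t_1m^2+v$ is effective for some $t_1$. The class in the statement equals
$$t\,m\,(t_0m+u)+(t_1m^2+v)+(ct^2-tt_0-t_1)\,m^2\ ,$$
and for large $t$ all three terms are effective.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm Thom}]
We may assume that the locus has codimension $c\geq1$. We first write each formula as $g_*\theta$, where $g:Y\rightarrow X$ is a standard resolution of the locus and $\theta\in\Omega^0(Y)$.

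For $D_r(h)$, let $K$ be the universal subbundle of rank $e-r$ on the Grassmann bundle of $E$, and let $Y$ be the zero scheme of $K\rightarrow F$. By general position $Y$ is a resolution of $D_r(h)$. Its class in the Grassmann bundle is the top Chern class of $K^\vee\otimes F$. Denote by $y_j$ the roots of $K$ and by $y_l$ those of $E/K$. Then (\ref{eq Gysin}) and (\ref{eq U}) give
$$\mathfrak D_r(E,F)=g_*\theta\quad\text{with}\quad\theta=\prod_{l,j}U(y_l,y_j)\cdot\prod_{i,j}U(x_i,y_j)^{-1}\ .$$

For $D_\omega$ we first work on $\flag V$, with the Bott-Samelson resolutions $r_I:R_I\rightarrow\flag V$. Let $\varphi_i$ be the $\Proj^1$-bundle which forgets the $i$-th step of the flag, and let $\sigma_i$ exchange $x_i$ and $x_{i+1}$. We recall from \cite[\S4.1]{Hudson} that
$$[R_\emptyset]=\prod_{i+j\leq n}F(x_i,\chi(y_j))\quad,\quad\varphi_i^*\varphi_{i*}P=(1+\sigma_i)\frac{P}{F(x_i,\chi(x_{i+1}))}\ .$$
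The series $\mathfrak G_\omega$ are defined by the same recursion, with $\ominus$ in place of $F(-,\chi(-))$. The scheme $R_{(I,i)}$ is the fibre product of $\varphi_ir_I$ and $\varphi_i$; let $p$ be its projection to $R_I$. Set
$$\theta_\emptyset:=r_\emptyset^*\prod_{i+j\leq n}U(x_i,y_j)^{-1}\quad,\quad\theta_{(I,i)}:=p^*\big(\theta_I\cdot r_I^*U(x_i,x_{i+1})\big)\ .$$
By (\ref{eq U}), base change and the projection formula, one has $\mathfrak G_\omega=r_{I*}\theta_I$ whenever $I$ is a minimal decomposition of $\omega_0\omega$.

Locally on $X$ the morphism $r_I$ is the product of $X$ with a Borel-equivariant morphism. So a section transverse to the Schubert cells is transverse to $r_I$, and to its restrictions to the boundary divisors of $R_I$. The pull-back $Y$ of $R_I$ along the section is therefore a resolution of $D_\omega$, and $\mathfrak G_\omega(V)=g_*\theta$ with $\theta=\theta_I|_Y$.

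In both cases $\theta$ is a product of factors $U(x,y)^{\pm1}$ evaluated at Chern roots, and the number of exponents $-1$ exceeds the number of exponents $+1$ by $c$. Now twist the bundles by $M^t$. This does not change $Y$, and in the Chow ring it adds $tm=t\,c_1(g^*M)$ to every root. By (\ref{eq U}) and (\ref{eq c2}), the resulting class $\theta_t$ satisfies
$$\theta_t-1\in\II\,\Omega^*(Y)\quad,\quad c_2(\theta_t-1)=c\,t^2m^2+t\,mu+v\ ,$$
with $u$ and $v$ independent of $t$. For large $t$ the second class is effective by lemma \ref{lem twist}. Apply theorem \ref{thm main}(2) to the identity of each component of $Y$. It provides a projective birational morphism $Y'\rightarrow Y$, with $Y'$ smooth, whose class is $\theta_t$. Then $Y'$ is a resolution of the locus and $[Y'\rightarrow X]=g_*\theta_t$.
\end{proof}

\begin{remark}\label{rem twist}
Let $h:\OO(-1)\rightarrow\OO(1)$ define a smooth quadric $D\subset\Proj^3$. By (\ref{eq U}) the untwisted formula gives $[D]-2\varepsilon[pt]$, which has Euler number 2. Every resolution of $D$ has Euler number at least 4. So the twist in theorem \ref{thm Thom} cannot be omitted.
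\end{remark}

\begin{remark}
Theorem \ref{thm coset} also measures exactly how far a degeneracy locus is from having a fundamental class. Assume general position, $r<\min(e,f)$, and $D_r(h)$ irreducible. Its singular locus $D_{r-1}(h)$ has codimension $e+f-2r+1\geq3$ in it. Every fibre of the resolution $Y$ used above is a Grassmannian and so has a rational point. By lemma \ref{lem birational}(1), for any resolution the group $H$ is then the image of $\Omega_*(D_{r-1}(h))$. Hence the classes of the resolutions which do not change the smooth locus form a full coset of the image of $\II\,\Omega_*(D_{r-1}(h))$, in degree $\dim D_r(h)$.
\end{remark}

\section{Appendix: Chern numbers of blow-ups}

This appendix contains the values of $s_n$ used in section 3. For $0\leq m\leq n-1$ set
$$\kappa_{n,m}:=(-1)^m\big(1-(-1)^n-(n-m)\big)-\binom{n-1}{m}\ .$$
In particular $\kappa_{n,n-1}=0$ and $\kappa_{n,n-2}=\kappa_{n,0}=-n-(-1)^n$.

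\begin{lemma}\label{lem s}
Let $Z$ be smooth and projective of dimension $m$, let $N$ have rank $c\geq1$ and set $n:=m+c$. Then $s_n(b(Z,N))$ only depends on $n$, $m$ and the Chern numbers of $N$. If $N=A\oplus\OO^{c-1}$, it equals $\kappa_{n,m}\int_Zc_1(A)^m$.
\end{lemma}

\begin{proof}
The $n$-th power sum is additive, and it vanishes on bundles pulled back from a variety of dimension less than $n$. So only relative tangent bundles contribute, which proves the first assertion. Set $a:=c_1(A)$ and $\delta:=\int_Za^m$, and write $\xi$ for $c_1(\OO(1))$.

On $\Proj(N\oplus\OO)$ one has $\xi^c(\xi+a)=0$, and $\xi+a$ is the class of the divisor $Z\times\Proj^{c-1}$. Therefore
$$s_n(\Proj(N\oplus\OO))=\int\big(c\,\xi^n+(\xi+a)^n\big)=\Big((-1)^mc+\binom{n-1}{m}\Big)\delta\ .$$
On $\Proj(N)$ one has $\int\xi^{n-1}=(-1)^m\delta$. The hyperplane class $\zeta$ of $\Proj(\OO(-1)\oplus\OO)$ over $\Proj(N)$ satisfies $\zeta(\zeta-\xi)=0$. The number $s_n$ of this variety is thus
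$$\int\big(\zeta^n+(\zeta-\xi)^n\big)=(1-(-1)^n)(-1)^m\delta\ .$$
Subtracting the first value from the second gives the result.
\end{proof}

\begin{lemma}\label{lem gcd}
For $n\geq2$, some integral combination of the classes $b(\Proj^m,\OO(1)\oplus\OO^{n-m-1})$, $0\leq m\leq n-1$, satisfies (\ref{eq Milnor}).
\end{lemma}

\begin{proof}
By lemma \ref{lem s} the values of $s_n$ on these classes are, up to sign, the integers $t_m:=(-1)^{m+1}\kappa_{n,m}$. Set $u_m:=1-(-1)^m\binom nm$, so that $u_0=0$. For $1\leq m\leq n-1$ Pascal's rule gives
$$t_{m-1}-t_m=u_m\quad,\quad u_{m-1}-u_m=(-1)^m\binom{n+1}{m}\ .$$
Since $\binom{n+1}{n}=\binom{n+1}{1}$, the group generated by the $t_m$ contains all the binomial coefficients in (\ref{eq Milnor}), and hence their greatest common divisor.
\end{proof}

\end{document}
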